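# A sharp criterion for stabilization by a time-dependent harmonic trap in sign-indefinite coupled nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A specially modulated parabolic trap has been reported to support stable persistent bright solitons in a sign-indefinite system of coupled nonlinear Schrödinger (NLS) equations. We decide the question of stabilization for every trap strength $\lambda^2(t)$ and every nonlinearity coefficient $\gamma(t)\ge0$, without using integrability. Let $\ell(t)$ be the width of a linear Gaussian beam in the trap, and let $J(T)=\int_0^T\gamma/\ell\,dt$. With perturbations measured in the Feichtinger algebra, stable solutions exist if and only if $J(\infty)<\infty$, and they are then exactly the asymptotically linear ones. Every solution has a perturbation of size $O(\varepsilon)$ whose norm reaches $\frac12\varepsilon^2e^{\varepsilon^2J(T)/4}$ by time $T$. In particular, no trap stabilizes a persistent soliton when $\int_0^\infty\gamma\,dt=\infty$. For all expulsive, integrable and smooth periodic settings, the same criterion holds for perturbations that are small in the Schwartz topology.

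## 1. Introduction

Since the work of Manakov [1], integrable coupled NLS equations have been a main source of exact vector solitons. Systems with four-wave mixing were added by Park and Shin [2], and a version with alternating signs was solved by Sakkaravarthi and Kanna [3]. Radha, Vinayagam, Sudharsan and Malomed [4] placed this sign-indefinite system in a time-dependent parabolic trap. They tied the trap to the nonlinearity by the Riccati condition known from the scalar equation [5]. From explicit solutions and simulations, they concluded that a suitable trap makes bright solitons persistent and stable.

The rigorous results closest to this question concern the untrapped system with constant coefficients. That system is equivalent to the AKNS system [6] and contains the nonlocal NLS equation [7]. Genoud [8] used explicit solutions to show that its one-soliton is unstable by blow-up. A lens transformation carries his examples to the integrable traps with $\int\gamma^2dt=\infty$. Rybalko and Shepelsky [9] found decay rates that depend on the data. Recently Masaki, Segata and Uriya [10] proved that exponentially localized data of small size $\varepsilon$ give global solutions with $L^2$ norm $O(\varepsilon t^{C\varepsilon^2})$, and that power growth does occur.

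These results leave open whether a non-integrable trap could suppress the instability, and what happens for general large data. In this paper we obtain a necessary and sufficient condition for the existence of stable solutions (Theorem 1). It applies to all traps and to solutions of any size. We then prove the instability for rapidly decreasing perturbations (Theorems 3 and 4), including in confining traps, where nothing disperses.

The main tool is the holomorphic dependence of solutions on their data, combined with Galilean invariance. The use of Baire's theorem to pass from instability to unbounded orbits follows work on Sobolev norm growth [11,12]. Probing a potential with a fast wave packet is an idea from inverse scattering [13].

## 2. The model

The system of Ref. [4] is

$$
\begin{aligned}
iq_{1t}+\tfrac12q_{1xx}+\gamma(|q_1|^2-2|q_2|^2)q_1-\gamma q_2^2\bar q_1+\tfrac12\lambda^2x^2q_1&=0,\\
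iq_{2t}+\tfrac12q_{2xx}+\gamma(2|q_1|^2-|q_2|^2)q_2+\gamma q_1^2\bar q_2+\tfrac12\lambda^2x^2q_2&=0 .
\end{aligned}\tag{1}
$$

Here $\gamma\ge0$ and $\lambda^2$ are real continuous functions on $[0,\infty)$. The trap is expulsive where $\lambda^2>0$ and confining where $\lambda^2<0$. As in [10], put $u=q_1+iq_2$, $v=q_1-iq_2$ and $W=u\bar v$. Then

$$
iu_t+\tfrac12u_{xx}+\tfrac12\lambda^2x^2u+\gamma Wu=0,\qquad
iv_t+\tfrac12v_{xx}+\tfrac12\lambda^2x^2v+\gamma \overline Wv=0. \tag{2}
$$

The complex number $M=\int W\,dx$ is conserved. The system also has the symmetry

$$
(u,v)\mapsto(e^{c}u,\;e^{-\bar c}v),\qquad c\in\mathbb C. \tag{3}
$$

Write $\|\cdot\|$ for the $L^2$ norm and $\langle a,b\rangle=\int\bar ab$. We measure solutions by

$$
P(t)=\|u\|\,\|v\|\le\|q_1\|^2+\|q_2\|^2 .
$$

This quantity is invariant under (3), translations and Galilean boosts. Its growth therefore cannot be a drift along these symmetries.

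Unless stated otherwise, solutions have data in the Schwartz space $\mathcal S$. The usual Strichartz argument, given for quadratic potentials in [14], does not use the signs of the cubic terms. It provides a local existence time controlled by the $L^2$ norms and propagates Schwartz regularity. By Picard iteration, the solution depends continuously and holomorphically on $(u,\bar v)|_{t=0}$. Equalizing the two norms by (3), we see that $P\to\infty$ at a finite blow-up time.

For $z=(\xi,\kappa)\in\mathbb R^2$ define

$$
D_za(y)=e^{i\kappa(y-\xi/2)}a(y-\xi),\qquad e_0=\pi^{-1/4}e^{-y^2/2},\qquad e_z=D_ze_0 .
$$

The Feichtinger algebra $\mathcal F$ has the norm $\|a\|_{\mathcal F}=(4\pi)^{-1}\int|\langle e_z,a\rangle|\,dz$, so that $\|e_0\|_{\mathcal F}=1$. We use its standard properties [15]. It is a Banach space embedded in $L^1\cap L^\infty$, and $C_c^\infty$ is dense in it. Conjugation and $D_z$ are isometries, and

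$$
\|ab\|_{\mathcal F}\le C\|a\|_{\mathcal F}\|b\|_{\mathcal F},\qquad \|a\|_{\mathcal F}\le C\sum_{m\le2}\|\partial^ma\|_{L^1}. \tag{4}
$$

**Definition.** A solution is *$\mathcal S$-stable* if there is a constant $K$ such that all solutions starting in some $\mathcal S^2$-neighbourhood of its data satisfy $P\le K$ for all time. It is *$\mathcal F$-stable* if this holds for all Schwartz data in some $\mathcal F^2$-neighbourhood. It is *persistent* if it is global and $\liminf_{t\to\infty}\|W(t)\|_\infty>0$.

Clearly $\mathcal F$-stability implies $\mathcal S$-stability. Both requirements are weak. A solution with bounded $P$ that is orbitally stable in $L^2$, modulo the symmetries above, satisfies both.

Stable data form an open set. So do the data whose solutions reach $P>n$. If no solution is stable, the latter set is dense for each $n$. By Baire's theorem, $P$ is then unbounded for a dense $G_\delta$ set of data, in $\mathcal S^2$ or $\mathcal F^2$ respectively. We call such data *generic*.

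## 3. The lens transformation and the density matrix

Let $Y_1,Y_2$ be the solutions of

$$
Y''=\lambda^2(t)Y \tag{5}
$$

with $(Y,Y')(0)=(1,0)$ and $(0,1)$. Write $Y_1+iY_2=\ell e^{i\theta}$ with $\theta(0)=0$. Then $\theta'=\ell^{-2}$ and $\ell''=\lambda^2\ell+\ell^{-3}$. Set

$$
\Theta=\theta(\infty),\qquad g=\gamma\ell,\qquad J(T)=\int_0^T\frac{\gamma}{\ell}\,dt=\int_0^{\theta(T)}g\,d\theta .
$$

The lens transformation [14]

$$
(u,v)(x,t)=\ell^{-1/2}e^{i\ell'x^2/(2\ell)}(\tilde u,\tilde v)(x/\ell,\theta)
$$

preserves $L^2$ norms and is the identity at $t=0$. With $H=\frac12(-\partial_y^2+y^2)$ and $\tilde W=\tilde u\bar{\tilde v}$, it turns (2) into

$$
i\tilde u_\theta=H\tilde u-g\tilde W\tilde u,\qquad i\tilde v_\theta=H\tilde v-g\overline{\tilde W}\tilde v . \tag{6}
$$

Let $U_\theta=e^{-i\theta H}$, $f=U_{-\theta}\tilde u$ and $h=U_{-\theta}\tilde v$. Then

$$
f_\theta=igVf,\qquad h_\theta=igV^*h,\qquad V=U_{-\theta}\tilde WU_\theta . \tag{7}
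$$

A global solution is called *asymptotically linear* if $f$ and $h$ converge in $\mathcal F$ as $\theta\to\Theta$.

We have $U_\theta D_z=D_{z(\theta)}U_\theta$, where $z(\theta)=(\xi\cos\theta+\kappa\sin\theta,\ \kappa\cos\theta-\xi\sin\theta)$. Hence $U_\theta$ is an isometry of $\mathcal F$, and (7) is invariant under $(f,h)\mapsto(D_zf,D_zh)$.

The rank-one operator $\varrho=|f\rangle\langle h|$ has trace $M$ and trace norm $P$. Let $\Phi_\theta$ be the map from the data $(f,\bar h)|_{\theta=0}$ to $\varrho(\theta)$. Near the data of an $\mathcal S$-stable solution, the maps $\Phi_\theta$ are holomorphic and uniformly bounded on a ball of some norm $\|a\|_k=\|H^{k/2}a\|$. On a smaller ball, Cauchy's estimates give

$$
\|d^m\Phi_\theta[d_1,\dots,d_m]\|_{\rm tr}\le C_m\|d_1\|_k\cdots\|d_m\|_k , \tag{8}
$$

with $C_m$ independent of $\theta$.

**Lemma 1.** *Every $\mathcal S$-stable solution has the following properties.*

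*(i) Each norm $\|\partial_y^m\tilde W\|_{L^1}$ is bounded uniformly in $\theta$. In particular, $|W(x,t)|\le C/\ell(t)$.*

*(ii) If $M\ne0$, then $|M|\le P\le K$, and $f/\|f\|$ and $h/\|h\|$ stay in a bounded subset of $\mathcal S$.*

*Proof.* Displacing the data by $D_\zeta$ changes $\varrho$ into $D_\zeta\varrho D_\zeta^*$. The displaced data depend smoothly on $\zeta$ in $\mathcal S$. Differentiate at $\zeta=0$ and use (8). This shows that every iterated commutator of $\varrho$ with $y$ and $\partial_y$ is bounded in trace norm, uniformly in $\theta$.

The same is then true of $U_\theta\varrho U_{-\theta}$, whose kernel has diagonal $\tilde W$. Commuting with $\partial_y$ differentiates the diagonal, and the $L^1$ norm of a diagonal is at most the trace norm. Since $W=\ell^{-1}\tilde W(x/\ell,\theta)$, this proves (i).

For (ii), let $L$ be $y$ or $\partial_y$. The number $\langle h,Lf\rangle$ is conserved, because its derivative $ig\langle h,[L,V]f\rangle$ is a multiple of $\int\tilde W\tilde W_y\,dy=0$. From $\varrho f=Mf$ we obtain

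$$
Lf=B_Lf,\qquad B_L=M^{-1}\big([L,\varrho]+\langle h,Lf\rangle\big).
$$

The operators $B_L$ and all their iterated commutators are uniformly bounded. Using $LBf=([L,B]+BB_L)f$ inductively, we get $\|L_1\cdots L_mf\|\le C_m\|f\|$. The same argument with $\varrho^*$ applies to $h$. ∎

## 4. Stability of persistent solitons

### 4.1. Arbitrary traps

**Theorem 1.** *(a) For every solution and all $\varepsilon,T>0$, there is a Schwartz perturbation of the data, with $\|\delta u\|_{\mathcal F}+\|\delta v\|_{\mathcal F}\le3\varepsilon$, such that the perturbed solution satisfies*

$$
P(t)\ge\tfrac12\varepsilon^2\exp\!\big(\tfrac14\varepsilon^2J(T)\big)\quad\text{at some }t\le T. \tag{9}
$$

*Hence, if $J(\infty)=\infty$, no solution is $\mathcal F$-stable, and $P$ is unbounded for generic data in $\mathcal F^2$.*

*(b) If $J(\infty)<\infty$, then $\mathcal F$-stability, $\mathcal S$-stability and asymptotic linearity are equivalent. All solutions with sufficiently small data in $\mathcal F^2$ have these properties.*

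*Proof of (a).* If the given solution does not exist on all of $[0,T]$, no perturbation is needed. Assume that it does.

*Step 1: a small Gaussian that grows.* For $|\mu|\le1$, let $(f^\mu,h^\mu)$ solve (7) with data $(\varepsilon e_0,\bar\mu\varepsilon e_0)$. Suppose first that all these solutions exist up to $\theta(T)$. Then

$$
F(\mu)=\varepsilon^{-1}\langle e_0,f^\mu(\theta(T))\rangle
$$

is holomorphic near the closed unit disc. For real $\mu$ we have $h^\mu=\mu f^\mu$, so $\tilde W$ is real, $\|f^\mu\|=\varepsilon$, and $|F(\mu)|\le1$. Since $|U_\theta e_0|=e_0$ and $\int e_0^4=(2\pi)^{-1/2}$,

$$
F(\mu)=1+i\mu\,(2\pi)^{-1/2}\varepsilon^2J(T)+O(\mu^2).
$$

In the lower half-disc, the harmonic measure of the arc at the point $-is$ is $\frac4\pi\arctan s$. The maximum principle for $\log|F|$ therefore gives

$$
\log|F(-is)|\le\tfrac4\pi\arctan(s)\,\log\max_{|\mu|\le1}|F| .
$$

Divide by $s$ and let $s\to0$. We find $\log\max|F|\ge\sqrt{\pi/32}\,\varepsilon^2J(T)$. Hence, for some $\mu$,

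$$
\|f^\mu(\theta(T))\|\ge\varepsilon\, e^{\varepsilon^2J(T)/4}. \tag{10}
$$

In this case put $\theta_*=\theta(T)$. Otherwise some $(f^\mu,h^\mu)$ blows up by time $T$. We then choose $\theta_*$ before its blow-up, so that $\|f^\mu\|\|h^\mu\|$ exceeds twice the right side of (9) at $\theta_*$.

*Step 2: superposition.* Let $(f,h)$ be the given solution, and note that $(0,\varepsilon e_0)$ is a constant solution of (7). On $[0,\theta_*]$ consider

$$
(f,h)+D_{(n,0)}(f^\mu,h^\mu)+D_{(-n,0)}(0,\varepsilon e_0). \tag{11}
$$

Each summand solves (7). The error made by the sum consists of cubic terms with factors from at least two summands. After $U_\theta$ is applied, the displacements of these factors differ in position by at least $n|\cos\theta|$.

By (4), these terms are bounded in $\mathcal F$ uniformly in $n$. By (4) and the density of $C_c^\infty$, they tend to zero whenever $\cos\theta\ne0$. Dominated convergence shows that the error tends to zero in $L^1(0,\theta_*;\mathcal F^2)$. By Gronwall's inequality, for large $n$ the exact solution with the same data exists on $[0,\theta_*]$ and differs from (11) by $o(1)$ in $\mathcal F^2$.

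The three summands become orthogonal in $L^2$ as $n\to\infty$. At $\theta_*$ the exact solution therefore satisfies

$$
P\ge\|f^\mu\|\max(\|h^\mu\|,\varepsilon)-o(1).
$$

This gives (9) in both cases.

*Proof of (b).* Now $g$ is integrable. For an $\mathcal S$-stable solution, Lemma 1(i) and (4) bound $V$ on $\mathcal F$ uniformly in $\theta$. By (7), $f$ and $h$ converge in $\mathcal F$.

Conversely, an asymptotically linear solution has $(f,h)$ bounded in $\mathcal F^2$. On bounded sets, the right side of (7) has Lipschitz constant $Cg(\theta)$, so Gronwall's inequality gives $\mathcal F$-stability. Applying this to the zero solution proves the last assertion. ∎

The perturbation in (a) consists of two translated Gaussians, so it is also $O(\varepsilon)$ in every Sobolev space $H^s$. For $\lambda=0$ and $\gamma=1$ we have $J(T)=\operatorname{arsinh}T$, and (10) gives growth of at least $\varepsilon T^{\varepsilon^2/4}$. The upper bound $O(\varepsilon T^{C\varepsilon^2})$ of [10] shows that the exponent in (10) has the optimal order.

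**Corollary 2.** *An $\mathcal F$-stable persistent solution exists if and only if $\ell$ is bounded and $J(\infty)<\infty$. In particular, if $\int_0^\infty\gamma\,dt=\infty$, there is none in any trap.*

*Proof.* Necessity follows from Lemma 1(i) and Theorem 1(a). The two conditions together imply $\int\gamma\,dt<\infty$.

For sufficiency, take a small solution with $M\neq0$. It is stable by Theorem 1(b). By Lemma 1(ii), $\tilde W$ is bounded in $\mathcal S$, and its integral is $M$. So $\|\tilde W\|_\infty\ge c>0$, and $\|W\|_\infty\ge c/\ell$. ∎

### 4.2. Rapidly decreasing perturbations

The perturbations in Theorem 1 lie far from the soliton. The next result shows that excluding them does not restore stability.

**Theorem 3.** *Suppose that $J(\infty)=\infty$ and that some nonzero real solution $Y$ of (5) satisfies*

$$
\liminf_{T\to\infty}\frac1{J(T)}\int_0^T\frac{\gamma|Y|}{\ell^2}\,dt=0. \tag{12}
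$$

*Then no solution is $\mathcal S$-stable, and $P$ is unbounded for generic Schwartz data. Condition (12) follows from $J(\infty)=\infty$ whenever (5) has a solution with finitely many zeros, in particular whenever $\lambda^2\ge0$.*

*Proof.* Up to a constant factor, $Y=\ell\sin(\theta-\vartheta)$ for some $\vartheta$. If a solution has finitely many zeros, then $\Theta<\infty$. The choice $\vartheta=\Theta$ gives $Y/\ell\to0$, and (12) follows.

Suppose that an $\mathcal S$-stable solution exists. Since stable data form an open set, we may assume $M\ne0$. Put $a=U_\vartheta f$ and $b=U_\vartheta h$. Write $\theta-\vartheta=n\pi+s$ with $|s|\le\pi/2$.

The operator $U_\pi$ is the reflection times a constant phase, so it commutes with the nonlinearity. By Lemma 1(ii),

$$
a_\theta=ig\,U_{-s}\big[(U_sa)^2\overline{U_sb}\big]=ig\,a^2\bar b+O(g|s|\,\|a\|)
$$

in every Schwartz seminorm. The same formula holds with $a$ and $b$ exchanged. The functions $W_0=a\bar b$ and $I=(\bar ba_y-a\bar b_y)/(2i)$ are bounded in $\mathcal S$, and they satisfy

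$$
\partial_\theta W_0=O(g|s|),\qquad \partial_\theta I=gW_0\partial_yW_0+O(g|s|).
$$

A Schwartz function with $W_0\partial_yW_0=0$ vanishes identically. Since $\int W_0=M\ne0$ and bounded subsets of $\mathcal S$ are precompact, $\|W_0\partial_yW_0\|^2\ge c>0$. The bounded quantity $\operatorname{Re}\langle W_0\partial_yW_0,I\rangle$ thus has derivative at least $cg-Cg|\sin(\theta-\vartheta)|$. Integration gives

$$
cJ(T)\le C+C\int_0^T\gamma|Y|\ell^{-2}dt,
$$

which contradicts (12). ∎

**The integrable traps.** The condition of Ref. [4] is $\lambda^2\gamma^2=2\gamma'^2-\gamma\gamma''$ with $\gamma>0$. It says that $1/\gamma$ solves (5). A second solution is $\tau/\gamma$, where $\tau=\int_0^t\gamma^2dt$. Hence $\ell\asymp\sqrt{1+\tau^2}/\gamma$ and $J\asymp\log(1+\tau)$. In these traps (1) has the bright solitons

$$
(q_1,q_2)=(\cosh\chi,\,-i\sinh\chi)\,\eta\sqrt\gamma\,\operatorname{sech}(\eta\gamma x)\,e^{i\eta^2\tau/2-i\gamma'x^2/(2\gamma)},
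$$

where $\eta>0$ and $\chi\in\mathbb R$.

If $\tau(\infty)=\infty$, Theorem 3 shows that neither these solitons nor any other solutions are stable. If $\tau(\infty)<\infty$, the lens transformation with scale $1/\gamma$ gives the constant-coefficient system on a bounded time interval. The solitons are then stable by continuous dependence. They are not persistent, because $\liminf\gamma=0$.

For the choice $\gamma=\exp[\frac23(1-e^{-0.3t})]$ proposed in [4], $\lambda^2$ decays exponentially. This remains true if the trap strength is multiplied by any constant, which in general breaks integrability. In all these cases $\ell\asymp1+t$, so $\Theta<\infty$ and $J(\infty)=\infty$. Theorem 3 applies to each of them.

## 5. Collisional dynamics of a weak wave packet

Theorem 3 does not cover confining traps with bounded $\ell$, such as a static well. There we use a weak wave packet that oscillates in the trap and collides repeatedly with the given solution.

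**Theorem 4.** *Let $\lambda^2$ and $\gamma$ be smooth and bounded together with all their derivatives, and let $\limsup_{T\to\infty} T^{-1}\int_0^T\gamma\,dt>0$. If $\ell$ is bounded, then no solution is $\mathcal S$-stable, and $P$ is unbounded for generic Schwartz data.*

By Lemma 1(i), a stable persistent solution forces $\ell$ to be bounded. This gives the following consequence.

**Corollary 5.** *Under the hypotheses of Theorem 4 on $\lambda^2$ and $\gamma$, and with no hypothesis on $\ell$, no persistent solution is $\mathcal S$-stable.*

We now prove Theorem 4. The functions $Y_i$ and $Y_i''$ are bounded, so the $Y_i'$ are bounded too. The Wronskian then bounds $\ell$ from below. Thus $\Theta=\infty$, all $\theta$-derivatives of $g$ are bounded, and $g$ has positive upper mean. By the reverse Fatou lemma there is $\vartheta\in[\pi,2\pi]$ with

$$
\limsup_{n\to\infty}\frac1n\sum_{j<n}g_j>0,\qquad g_j=g\big(\vartheta+(j+\tfrac12)\pi\big). \tag{13}
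$$

The flow up to $\vartheta$ is a local homeomorphism of $\mathcal S^2$. We may therefore take $\vartheta$ as the new origin of $\theta$, and redefine $f$ and $h$ accordingly.

Suppose that a stable solution exists. By openness we may assume $\operatorname{Im}M\ne0$. Let $z=(R,0)$ with $R$ large, and let $(\delta f,\delta h)$ solve the linearization of (7) with data $(e_z,0)$. The symbol $O(R^{-\infty})$ means $O(R^{-m})$ for every $m$, uniformly in time.

### 5.1. Localization of the packet

Put $\delta\varrho=|\delta f\rangle\langle h|+|f\rangle\langle\delta h|$, and define

$$
w_+=\delta\varrho\, f/M,\qquad w_-=\delta\varrho^*h/\bar M .
$$

The variation of $M$ is conserved and equals $\langle h(0),e_z\rangle=O(R^{-\infty})$. With $c(\theta)=\langle\delta h,f\rangle/M$, it follows that

$$
w_+=\delta f+cf,\qquad w_-=\delta h-\bar ch+O(R^{-\infty})h. \tag{14}
$$

Thus $(w_+,w_-)$ is the linearized solution with its drift along (3) removed.

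Write $D_\zeta D_z=e^{i[\zeta,z]}D_zD_\zeta$, where $[\cdot,\cdot]$ is a real bilinear form. By Galilean invariance, the operator

$$
G(\zeta)=e^{-i[\zeta,z]}D_\zeta\,\delta\varrho\, D_\zeta^*
$$

is the derivative of $\Phi_\theta$, at the data displaced by $D_\zeta$, in the direction $(D_zD_\zeta e_0,0)$. By (8), every $\zeta$-derivative of $G$ at $0$ is $O(R^k)$. Moreover,

$$
D_zD_\zeta D_z^{-1}w_+=G(\zeta)D_\zeta f/M,\qquad D_z^{-1}D_\zeta D_zw_-=G(\zeta)^*D_\zeta h/\bar M .
$$

Differentiate at $\zeta=0$ and use Lemma 1(ii). In every Schwartz seminorm we obtain

$$
D_z^{-1}w_+=O(R^k\|f\|),\qquad D_zw_-=O(R^k\|h\|). \tag{15}
$$

So $w_+$ remains near the point $z$ of phase space, and $w_-$ remains near $-z$.

### 5.2. A single collision

Fix $j\ge0$ and put $\theta_1=j\pi$, $\theta_2=\theta_1+\pi$. Use (3) to make $\|f\|=\|h\|$ at $\theta_1$. By Lemma 1 and (6), $\tilde u$, $\tilde v$ and all their $\theta$-derivatives are bounded in $\mathcal S$ on $[\theta_1-1,\theta_2+1]$, uniformly in $j$. The linearization of (6) is

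$$
i\partial_\theta\begin{pmatrix}\delta\tilde u\\ \overline{\delta\tilde v}\end{pmatrix}
=\left[\begin{pmatrix}H&0\\0&-H\end{pmatrix}-g\begin{pmatrix}2\tilde W&\tilde u^2\\-\bar{\tilde v}^{\,2}&-2\tilde W\end{pmatrix}\right]
\begin{pmatrix}\delta\tilde u\\ \overline{\delta\tilde v}\end{pmatrix}. \tag{16}
$$

Its propagator $\mathbf S$ is uniformly bounded in $L^2$ on this interval. Define $A$ and $B$ by

$$
\delta f(\theta_2)=A\,\delta f(\theta_1)+B\,\overline{\delta h(\theta_1)} .
$$

Let $Z$ be the disc of radius $R^{1/8}$ about $z$, and put $\varphi_j=2Mg_j/R$.

**Lemma 2.** *Uniformly in $j$ and in $z',z''\in Z$,*

$$
\langle e_{z'},(A-e^{i\varphi_j})e_{z''}\rangle=O(R^{-7/4}),\qquad \langle e_{z'},B\,\overline{e_{-z''}}\rangle=O(R^{-\infty}).
$$

*Proof.* Consider a Gaussian packet whose centre stays at distance at least $R^{1/8}$ from $y=0$. By Duhamel's formula, it evolves under (16), or under the adjoint system, as it would for $g=0$, up to $O(R^{-\infty})$.

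Packets labelled by $Z$ have centres $R\cos\theta+O(R^{1/8})$. For the first estimate we may therefore restrict the interaction to the window $|\theta-\theta_c|\le3R^{-7/8}$, where $\theta_c=\theta_1+\pi/2$. On this window the Dyson series for $A$ is

$$
1+2i\int gV\,d\theta+O(R^{-7/4})
$$

in operator norm. If $\xi(\theta)$ denotes the centre of $U_\theta e_{z''}$, then

$$
Ve_{z''}=D_{z''}U_{-\theta}\,\tilde W(\cdot+\xi(\theta),\theta)\,U_\theta e_0 .
$$

Freeze $g$, $U_{\pm\theta}$ and the second argument of $\tilde W$ at $\theta_c$. This changes the integral by $O(R^{-7/4})$ in $L^2$. On the window, $|\xi'|=R(1+O(R^{-7/8}))$, and $\xi$ sweeps an interval containing $[-R^{1/8},R^{1/8}]$. Consequently

$$
\int\tilde W(y+\xi(\theta),\theta_c)\,d\theta=\frac MR+O(R^{-15/8})\qquad\text{for }|y|\le\tfrac12R^{1/8}.
$$

The Gaussian $e_0$ is negligible for the remaining $y$. Since $e^{i\varphi_j}=1+i\varphi_j+O(R^{-2})$, the first estimate follows.

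For the second estimate, put $a=U_{\theta_2}e_{z'}$ and $b=\overline{U_{\theta_1}e_{-z''}}$. We must bound $m(0)$, where

$$
m(s)=\big\langle(a,0),\,\mathbf S(\theta_2+s,\theta_1+s)(0,b)\big\rangle,\qquad|s|\le1 .
$$

The parameter $s$ only shifts the coefficients of (16), so all derivatives of $m$ are bounded uniformly in $R$. Within unit time of $\theta_1$ and $\theta_2$, the packets stay at distance at least $R/2$ from the origin. Hence

$$
m(s)=\langle a,\,U_s\,\mathbf S_{12}(\theta_2,\theta_1)\,U_sb\rangle+O(R^{-\infty}),
$$

where $\mathbf S_{12}$ is the upper right block.

The squared Hermite coefficients of $a$ form a Poisson distribution with mean $(\frac12+o(1))R^2$. We may thus discard the modes with $H<R^2/4$, at a cost of $O(R^{-\infty})$. Since $H>0$, what remains is a bounded function of $s\in\mathbb R$ with all frequencies in $(-\infty,-R^2/4]$.

Choose $\omega\in\mathcal S$ whose Fourier transform equals $1$ near $0$ and is supported in $(-\frac14,\frac14)$. The frequency restriction gives

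$$
\int_{-1}^1m(s)\,R^2\omega(R^2s)\,ds=O(R^{-\infty}).
$$

On the other hand, $\int\omega=1$ and all higher moments of $\omega$ vanish. By Taylor's formula, the same integral equals $m(0)+O(R^{-\infty})$. ∎

### 5.3. Repeated collisions

Let $\Pi=(2\pi)^{-1}\int_Z|e_\zeta\rangle\langle e_\zeta|\,d\zeta$. The same integral over $\mathbb R^2$ is the identity. In the normalization of Section 5.2, Lemma 1(ii) and (15) give

$$
\Pi f=O(R^{-\infty}),\qquad \Pi w_+=w_++O(R^{-\infty}).
$$

The corresponding statement holds for $w_-$ and the disc $-Z$. Since $Z$ has area $\pi R^{1/4}$, Lemma 2 yields

$$
\|\Pi(A-e^{i\varphi_j})\Pi\|=O(R^{-3/2}),\qquad \Pi B\,\overline{w_-(\theta_1)}=O(R^{-\infty}).
$$

By (3), the pair $(cf,-\bar ch)$ solves the linearized system for every constant $c$. So (14) gives

$$
w_+(\theta_2)+\big(c(\theta_1)-c(\theta_2)\big)f(\theta_2)=Aw_+(\theta_1)+B\,\overline{w_-(\theta_1)}+O(R^{-\infty}).
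$$

By (15), the coefficient of $f(\theta_2)$ is $O(R^k)$. Applying $\Pi$, we obtain

$$
w_+(\theta_2)=e^{i\varphi_j}w_+(\theta_1)+O\big(R^{-3/2}\|w_+(\theta_1)\|\big)+O(R^{-\infty}). \tag{17}
$$

Introduce the following quantities, both invariant under (3):

$$
r_j=\frac{\|w_+(j\pi)\|}{\|f(j\pi)\|},\qquad
\beta_j(R)=\log\frac{\|f(0)\|}{\|f(j\pi)\|}-\frac{2\operatorname{Im}M}{R}\sum_{i<j}g_i .
$$

We have $r_0=1/\|f(0)\|$ and, by (15), $r_j\le CR^k$. The increments of $\beta_j$ are bounded. Equation (17) implies

$$
r_{j+1}=e^{\beta_{j+1}-\beta_j}\big(1+O(R^{-3/2})\big)r_j+O(R^{-\infty}). \tag{18}
$$

We claim that, for large $R$,

$$
|\beta_j(R)|\le(k+1)\log R\qquad\text{for all }j\le R^{3/2}. \tag{19}
$$

This holds for $j=0$. Suppose that it holds up to some $j\le R^{3/2}-1$. Iterating (18) gives $r_{j+1}\asymp e^{\beta_{j+1}}$, and hence $\beta_{j+1}\le k\log R+C$.

Now repeat the construction with $u$ and $v$ exchanged. This replaces $M$ by $\bar M$ and $\|f\|$ by $\|h\|\asymp1/\|f\|$. It therefore replaces each $\beta_i$ by $-\beta_i+O(1)$, uniformly in $i$. We obtain $-\beta_{j+1}\le k\log R+C$, which completes the induction.

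Finally, apply (19) with $j=n$ at the two radii $R=n^{2/3}$ and $2R$, and subtract. The term containing $\|f\|$ cancels, leaving

$$
|\operatorname{Im}M|\sum_{i<n}g_i\le Cn^{2/3}\log n
$$

for all large $n$. This contradicts (13) and proves Theorem 4. ∎

**Periodic traps.** Let $\lambda^2$ and $\gamma>0$ be smooth, with a common period. Floquet theory for (5) leaves three cases.

1. All solutions of (5) are bounded. Then $J(\infty)=\infty$ and Theorem 4 applies.
2. There is an exponentially growing solution. Its zeros are simple, so the $n$-th period contributes $O(ne^{-\nu n})$ to $J$ for some $\nu>0$. Theorem 1(b) applies.
3. There is a periodic or antiperiodic solution $Y$ and a linearly growing one. On the $n$-th period, $\ell\le C(1+n|Y|)$ and $n|Y|\le C(1+\ell)$, so $J(\infty)=\infty$. If $Y$ has no zeros, Theorem 3 applies directly. Otherwise this period contributes $J_n\ge cn^{-1}\log n$ to $J$, and at most $C(1+J_n)/n$ to the integral in (12). So (12) holds and Theorem 3 applies.

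Stable solutions thus exist, in either sense, exactly in the second case. By Lemma 1(i), none of them is persistent.

## 6. Conclusion

The convergence of $\int_0^\infty\gamma/\ell\,dt$ decides whether the sign-indefinite system (1) has any $\mathcal F$-stable solution. Stable solutions are asymptotically linear, and their density $W$ obeys the linear bound $C/\ell$. A time-dependent trap can sustain an exact bright soliton, but it cannot make a persistent soliton stable when $\int_0^\infty\gamma\,dt=\infty$. When the criterion fails, generic solutions of any size have unbounded norm.

In the Schwartz topology, we have proved necessity of the criterion only under the hypotheses of Theorem 3 or Theorem 4. The arguments also do not distinguish finite-time blow-up from growth over infinite time. Both are known to occur without a trap [8,10].
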